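# Entropy Vectors on the Faces of the Three-Party Quantum Entropy Cone: Ray Types and Optimal Bounds at the Tip

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closure of the set of von Neumann entropy vectors of three parties is a polyhedral cone $\Sigma_3$. Which of its boundary points are attained by states is an open problem. Christandl, Durhuus and Wolff showed that certain boundary vectors cannot be scaled down, by proving that a sum of entropies exceeds $1$. We determine exactly which vectors of $\Sigma_3$ can be scaled down. Every ray is attained entirely, or at all large scales but no small ones, or only at logarithms of integers. We fully characterize the faces of dimension at most two, and, outside one slab, the four-dimensional face studied by those authors. We also find the optimal constant in their inequality for every number of parties: it is $3\log 3$ for pure states of four parties and $4$ for five or more.

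*Index terms:* von Neumann entropy, quantum entropy cone, constrained inequalities, absolutely maximally entangled state, erasure code

## I. Introduction

Let $\rho$ be a state of $N$ finite-dimensional quantum systems. For a nonempty set $X$ of systems, put
$$S(X)=-\operatorname{tr}\rho_X\log\rho_X ,$$
with logarithms to base $2$. These $2^N-1$ numbers form the *entropy vector* of $\rho$. A vector arising in this way is *entropic*, and $\Sigma_N^*$ denotes the set of entropic vectors. Strong subadditivity and weak monotonicity [1] define a polyhedral cone $\Sigma_N\supseteq\Sigma_N^*$.

Pippenger [2] proved that $\overline{\Sigma_3^*}=\Sigma_3$. This settles the linear inequalities for three parties, but does not determine $\Sigma_3^*$. For $N\ge4$, constrained linear inequalities exclude parts of the boundary of $\Sigma_N$ [3], [4]. Majenz [5] obtained structural restrictions on states whose vectors lie on extreme rays.

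The closest earlier work is by Christandl, Durhuus and Wolff [6], who note that a characterization of the boundary entropy vectors is missing for every $N\ge3$. They prove that a pure state of $X_1,\dots,X_N$ with $S(X_1)>0$ and $I(X_1:X_i)=0$ for all $i\ge2$ satisfies
$$\sum_{i=1}^N S(X_i)>1. \tag{I.1}$$
Hence $\Sigma_3^*$ is neither closed nor a cone. This answered a question of Winter on scaling down entropy vectors. On the extreme ray $\ell$ of $\Sigma_3$, where single parties have entropy $a$ and pairs have entropy $2a$, they exclude $0<a<h(1/8)\approx0.54$. Here $h$ is the binary entropy function.

More is known for Shannon entropy. Zhang and Yeung [7] found a ray attained only at logarithms of integers. Matúš [8] found a two-dimensional face whose attained part is bounded by a staircase.

In this paper we prove the following.

* We settle the down-scaling problem for every ray of $\Sigma_3$ (Theorem III-D.1). The main tool is a dimension-free inequality that needs only one vanishing mutual information and holds for any number of parties (Theorem III-C.1).
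* We find the optimal constant in (I.1) for every $N$ (Theorem III-A.1).
* We characterize the face of $\Sigma_3$ considered in [6] whenever $S(X_1)>1$, and all faces of dimension at most two (Subsection III-B). In particular, a nonzero point of $\ell$ is entropic exactly when $a=\log d$ for an integer $d\ge3$.

We do not obtain a pointwise description of all of $\Sigma_3^*$. Subsection III-E states what remains.

Section II introduces coordinates on $\Sigma_3$ and the states used in our constructions. Section III contains the characterizations, which are collected in Table I.

## II. Preliminaries

### A. Coordinates and faces of $\Sigma_3$

We purify a state of $A,B,C$ by a fourth party $D$ and treat the four parties symmetrically. Complementary sets have equal entropy. Define
$$b_{XY}=\tfrac12 I(X:Y)$$
for each of the six pairs, and
$$a=\tfrac12\big[S(AB)+S(AC)+S(AD)-S(A)-S(B)-S(C)-S(D)\big].$$
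For distinct parties $X,Y,Z$, substitution gives
$$S(X)=a+\sum_{Y\ne X}b_{XY},\qquad S(XY)=S(X)+S(Y)-2b_{XY},\qquad I(X:Y|Z)=2(a+b_{XY}). \tag{II.1}$$
Thus $a$ and the six numbers $b_e$ are linear coordinates on $\mathbb R^7$. The twelve inequalities defining $\Sigma_3$ [2], [6] become
$$b_e\ge0,\qquad a+b_e\ge0\qquad\text{for every pair }e. \tag{II.2}$$

The *correlation graph* $G(\mathbf s)$ of $\mathbf s\in\Sigma_3$ has the four parties as vertices. Its edges are the pairs $e$ with $b_e>0$.

When $a>0$, only the inequalities $b_e\ge0$ can be tight. So a proper face containing a point with $a>0$ has the form
$$F_G=\{a\ge0,\quad b_e\ge0\ (e\in G),\quad b_e=0\ (e\notin G)\}$$
for a graph $G$ that is not complete. Its dimension is one more than the number of edges of $G$. The empty graph gives the ray $\ell$.

### B. Absolutely maximally entangled states and Latin squares

An $\mathrm{AME}(4,d)$ state is a pure state of four $d$-dimensional systems whose two-party marginals are all maximally mixed. It has $a=\log d$ and all $b_e=0$.

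Two orthogonal Latin squares $L_1,L_2$ of order $d$ give such a state [9]:
$$\frac1d\sum_{i,j}|i\rangle|j\rangle|L_1(i,j)\rangle|L_2(i,j)\rangle .$$
The squares exist for all $d\ge3$ except $d=6$ [10]. Rather et al. [11] constructed an $\mathrm{AME}(4,6)$ state. We use these facts without proof.

**Theorem II-B.1** ([9]–[11]). *An $\mathrm{AME}(4,d)$ state exists for every integer $d\ge3$.*

### C. Entropy vectors of some basic states

Tensor products show that sums of entropic vectors are entropic.

A pure state of a pair $e$ with entanglement entropy $t$ has $b_e=t$ and all other coordinates zero. Any $t\ge0$ is possible, which gives the following lemma.

**Lemma 1.** *Increasing any of the coordinates $b_e$ of an entropic vector, with $a$ fixed, gives an entropic vector.*

The next statement is known [2], [6]. We include a short proof.

**Theorem II-C.1.** *A vector $\mathbf s\in\Sigma_3$ is entropic if $a\le0$ or if $G(\mathbf s)$ is complete.*

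*Proof.* Let $\mu$ be a probability vector of entropy $t$. The state $\sum_j\sqrt{\mu_j}\,|jjjj\rangle$ has $a=-t/2$ and all $b_e=t/2$. For a target with $a\le0$, take $t=-2a$ and apply (II.2) and Lemma 1.

Now let the target have $a>0$ and all $b_e>0$. Let $\psi_d$ be an $\mathrm{AME}(4,d)$ state, and add one orthogonal basis vector $|*\rangle$ to each system. The state
$$\sqrt{1-p}\,|{*}{*}{*}{*}\rangle+\sqrt p\,\psi_d$$
has $a$-coordinate $p\log d-h(p)/2$, and all its $b$-coordinates equal $h(p)/2$.

Choose $p_0\in(0,1/2]$ with $h(p_0)\le2\min_e b_e$. Then choose $d\ge3$ with $p_0\log d-h(p_0)/2\ge a$. By continuity, some $p\le p_0$ gives the required value of $a$. Lemma 1 finishes the proof. ∎

Two further families let $a$ vary continuously inside proper faces.

**Lemma 2.** *Let $G$ consist of two disjoint edges, or of the three edges at one vertex. For each $x\in[0,1/2]$, the vector with $a=x$, $b_e=1-x$ for $e\in G$, and $b_e=0$ otherwise is entropic.*

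*Proof.* For the edges $AB$ and $CD$, take
$$\frac12\sum_{j,k\in\{0,1\}}e^{i\theta(-1)^{j+k}}|j\rangle_A|j\rangle_B|k\rangle_C|k\rangle_D .$$
The marginals on $AC,AD,BC,BD$ are maximally mixed. The Schmidt coefficients across $AB|CD$ are $|\cos\theta|$ and $|\sin\theta|$. So the vector has the stated form with $x=h(\sin^2\theta)/2$.

For the three edges at $D$, take
$$\sum_{j,k,l\in\{0,1\}}\sqrt{\pi_{jkl}}\;|j\rangle_A|k\rangle_B|l\rangle_C|jkl\rangle_D ,$$
where $\pi_{jkl}$ equals $u/4$ when $j+k+l$ is odd and $(1-u)/4$ otherwise. The marginals on $AB,AC,BC$ are maximally mixed, and $S(D)=2+h(u)$. So the vector has the stated form with $x=(1-h(u))/2$. ∎

## III. Characterization of Entropy Vectors on the Faces of $\Sigma_3$

By Theorem II-C.1, it remains to consider vectors with $a>0$ whose correlation graph is not complete.

**Table I.** Results for $a>0$. Here $d$ is an integer and $b$ is the smallest nonzero $b_e$.

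| Correlation graph | Dimension of face | Necessary condition | Sufficient condition | Theorem |
|---|---|---|---|---|
| empty | 1 | $a=\log d$, $d\ge3$ | the same | III-B.2 |
| one edge | 2 | $a=\log d$, $d\ge3$; or $a=1$, $b\ge1$ | the same | III-B.2 |
| two adjacent edges | 3 | $a=\log d$ | the same, if $d\ge3$ | III-B.1 |
| triangle | 4 | $a+2b\ge\log\lceil2^a\rceil$ | the same, if $a>1$ | III-B.1 |
| no isolated vertex, not complete | 3 to 6 | inequality (III.5) | $a\ge\log3$ and $b\ge1$ | III-C.1, III-D.1 |

We first turn vanishing mutual informations into a code. The resulting identity is the Knill–Laflamme condition for one erasure [12].

**Lemma 3.** *Let $\psi$ be a pure state of $A,Y_1,\dots,Y_n$ with $I(A:Y_i)=0$ for all $i$. Write its Schmidt decomposition as*
$$\psi=\sum_{j=1}^d\sqrt{\lambda_j}\,|j\rangle_A|c_j\rangle,\qquad\lambda_j>0,$$
*and put $\rho_i=\rho_{Y_i}$. Let $\operatorname{tr}_{\ne i}$ be the trace over all $Y_m$ with $m\ne i$. Then*
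$$\operatorname{tr}_{\ne i}|c_j\rangle\langle c_k|=\delta_{jk}\,\rho_i . \tag{III.1}$$
*Consequently, for every probability vector $\mu$ on $\{1,\dots,d\}$, the state $\psi_\mu=\sum_j\sqrt{\mu_j}\,|j\rangle|c_j\rangle$ satisfies $I(A:Y_i)=0$ and has the same marginals $\rho_i$. Its entropy $S(A)$ is the Shannon entropy of $\mu$.*

*Proof.* The hypothesis says that $\rho_{AY_i}=\rho_A\otimes\rho_i$. Comparing the $(j,k)$ blocks gives
$$\sqrt{\lambda_j\lambda_k}\,\operatorname{tr}_{\ne i}|c_j\rangle\langle c_k|=\lambda_j\delta_{jk}\rho_i,$$
which is (III.1). By (III.1), the marginal of $\psi_\mu$ on $AY_i$ is $\operatorname{diag}(\mu)\otimes\rho_i$. ∎

### A. Entropy vectors near the tip with one uncorrelated party

In this subsection the number of parties is arbitrary.

**Theorem III-A.1.** *Let $\psi$ be a pure state of $A,Y_1,\dots,Y_n$ with $S(A)>0$ and $I(A:Y_i)=0$ for all $i$. Then*
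$$\sum_{i=1}^n\big(1-\operatorname{tr}\rho_i^2\big)\ge2. \tag{III.2}$$
*Hence $n\ge3$, and the following hold.*

* *If $n=3$, then*
$$2^{-S(Y_1)}+2^{-S(Y_2)}+2^{-S(Y_3)}\le1, \tag{III.3}$$
*and $\sum_iS(Y_i)\ge3\log3$.*
* *If $n\ge4$, then $\sum_iS(Y_i)\ge4$.*

*Both bounds on $\sum_iS(Y_i)$ are attained for every value of $S(A)$ in $(0,1]$.*

*Proof.* Since $S(A)>0$, we have $d\ge2$ in Lemma 3. On two copies of $Y_1\cdots Y_n$, consider the unit vector
$$\omega=\tfrac1{\sqrt2}\,(c_1\otimes c_2-c_2\otimes c_1).$$
Let $V_i$ swap the two copies of $Y_i$. The $V_i$ are commuting Hermitian involutions, and $V_1\cdots V_n\,\omega=-\omega$. So $\omega$ is a combination of joint eigenvectors, each with eigenvalue $-1$ for at least one $V_i$. Therefore
$$\sum_i\langle\omega|(1-V_i)|\omega\rangle\ge2 .$$
By (III.1),
$$\langle c_j\otimes c_k|V_i|c_l\otimes c_m\rangle
=\operatorname{tr}\big[(\operatorname{tr}_{\ne i}|c_l\rangle\langle c_j|)\,(\operatorname{tr}_{\ne i}|c_m\rangle\langle c_k|)\big]
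=\delta_{jl}\delta_{km}\operatorname{tr}\rho_i^2 .$$
Thus $\langle\omega|V_i|\omega\rangle=\operatorname{tr}\rho_i^2$, which proves (III.2). Each term of (III.2) is less than $1$, so $n\ge3$.

For $n=3$, (III.2) reads $\sum_i\operatorname{tr}\rho_i^2\le1$. Jensen's inequality gives $\operatorname{tr}\rho^2\ge2^{-S(\rho)}$, and (III.3) follows. The inequality of arithmetic and geometric means then gives $\sum_iS(Y_i)\ge3\log3$.

For $n\ge4$, it suffices to prove $S(\rho)\ge2(1-\operatorname{tr}\rho^2)$ for every state $\rho$. We use induction on the rank, the case of rank one being trivial. Remove a nonzero eigenvalue $\lambda$, and let $\rho'$ be the normalized remainder. Then
$$S(\rho)=h(\lambda)+(1-\lambda)S(\rho'),$$
$$1-\operatorname{tr}\rho^2=2\lambda(1-\lambda)+(1-\lambda)^2\big(1-\operatorname{tr}\rho'^2\big).$$
The induction step follows from the standard bound $h(\lambda)\ge4\lambda(1-\lambda)$ [13].

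To attain the bound for $n=3$, apply Lemma 3 to an $\mathrm{AME}(4,3)$ state and choose $\mu$ of the required entropy. For $n=4$, use two words of the four-qubit erasure code [14]:
$$c_1=\tfrac1{\sqrt2}(|0000\rangle+|1111\rangle),\qquad c_2=\tfrac1{\sqrt2}(|0011\rangle+|1100\rangle).$$
They satisfy (III.1) with maximally mixed $\rho_i$, so every $\psi_\mu$ has $\sum_iS(Y_i)=4$. For $n>4$, add parties in pure states. ∎

**Remark.** The optimal constant in (I.1) is therefore $3\log3$ for $N=4$ and $4$ for every $N\ge5$. The inequality remains strict with these constants.

The swap argument is the one underlying Rains' shadow inequalities [15]. Huber et al. [16] applied those inequalities to maximally entangled states of mixed local dimensions. Here no assumption is made on dimensions or spectra.

### B. Entropy vectors on faces with an isolated party

We now consider the four-dimensional face
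$$F=\{\mathbf s\in\Sigma_3:\ b_{AB}=b_{AC}=b_{AD}=0\}.$$
On this face $a=S(A)$. Put $\beta=\min\{b_{BC},b_{BD},b_{CD}\}$.

**Theorem III-B.1.** *Every entropic vector in $F$ satisfies*
$$a+2\beta\ge\log\lceil2^a\rceil. \tag{III.4}$$
*A vector in $F$ with $a>1$ is entropic if and only if it satisfies (III.4).*

*A vector in $F$ with $0<a\le1$ is entropic if $a+2\beta\ge\log3$. This last condition is also necessary when $b_{BC}=b_{BD}=b_{CD}$.*

*Proof.* On $F$ we have $S(BC)=S(AD)=S(A)+S(D)$. Hence
$$a+2b_{BC}=S(B)+S(C)-S(D).$$
Let $\psi$ realize the vector, and let $d$ be the rank of $\rho_A$. Then $d\ge\lceil2^a\rceil$.

Replace $\psi$ by $\psi_\mu$ with $\mu$ uniform. By Lemma 3, the new vector lies in $F$, and the right-hand side above is unchanged. The new left-hand side is $\log d+I(B:C)_{\psi_\mu}$, which is at least $\log d$. So the original vector satisfies $a+2b_{BC}\ge\log d$. The other two pairs are symmetric, and (III.4) follows.

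For sufficiency, put $d=\max\{3,\lceil2^a\rceil\}$. In both ranges of $a$, the hypothesis says that $a+2\beta\ge\log d$. Apply Lemma 3 to an $\mathrm{AME}(4,d)$ state, with $\mu$ of entropy $a$. The resulting vector lies in $F$ and has $S(B)=S(C)=S(D)=\log d$. Its coordinates $b_{BC},b_{BD},b_{CD}$ all equal
$$\tfrac12(\log d-a)\le\beta .$$
Lemma 1 now gives the required vector.

Finally, suppose that $b_{BC}=b_{BD}=b_{CD}$. Then $S(B)=S(C)=S(D)=a+2\beta$ by (II.1). If $a>0$, inequality (III.3) forces $a+2\beta\ge\log3$. ∎

**Remark.** The step with uniform $\mu$ is the entropic form of the quantum Singleton bound; see [17]. Inequality (III.4) is a quantum counterpart of Matúš's inequality [8]. The device of reweighting one party of a design appears for Latin squares in [8], and for orthogonal pairs of Latin squares in [18].

**Theorem III-B.2.** *Let all $b_e$ vanish except possibly $b=b_{CD}\ge0$, and let $a\ge0$. The vector is entropic if and only if*

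* *$a=\log d$ for a positive integer $d\ne2$; or*
* *$a=1$ and $b\ge1$.*

*In particular, a point of $\ell$ is entropic if and only if $a=\log d$ for a positive integer $d\ne2$.*

*Proof.* The vector lies in $F$ and has $\beta=0$. So (III.4) forces $2^a$ to be an integer $d$. For every $b\ge0$, the case $d=1$ is attained by Lemma 1, and the cases $d\ge3$ by Theorem III-B.1.

Let $d=2$. By (II.1), $S(B)=1$ and $S(C)=S(D)=1+b$. Inequality (III.3) becomes $\frac12+2^{-b}\le1$, that is, $b\ge1$.

Conversely, let $\phi_1,\dots,\phi_4$ be the Bell basis of two qubits, and consider
$$\frac12\sum_{k=1}^4|\phi_k\rangle_{AB}|k\rangle_C|k\rangle_D .$$
Every two-party marginal other than that on $CD$ is maximally mixed. Also $S(C)=S(D)=S(CD)=2$. This state has $a=b=1$, and Lemma 1 gives all $b\ge1$. ∎

**Remark.** By Subsection II-A, every face of dimension at most two lies in $\{a\le0\}$ or, after relabeling, in the face of Theorem III-B.2. All these faces are therefore fully characterized.

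The nonexistence of $\mathrm{AME}(4,2)$ is due to Higuchi and Sudbery [19]. The theorem shows that its entropy vector is not attained in any local dimensions.

### C. Entropy vectors near the tip with one uncorrelated pair

Lemma 3 requires one party to be uncorrelated with each of the others. The next inequality needs only one vanishing mutual information, so it applies to an entire facet.

**Theorem III-C.1.** *Let $\rho_{ABC}$ satisfy $I(A:B)=0$ and $S(A),S(B)\le s$, where $0<s\le1$. Then*
$$I(A:B|C)\le\frac{58\,s}{\log(2/s)}. \tag{III.5}$$
*The order $s/\log(2/s)$ is optimal as $s\to0$.*

For positive semidefinite operators $M,N$ of any trace, write $S(M)=-\operatorname{tr}M\log M$ and
$$\Phi(M,N)=S(M)+S(N)-S(M+N).$$
This function is symmetric and homogeneous of degree one. When $\operatorname{tr}(M+N)=1$, it is the conditional entropy of the classical bit in the state $|0\rangle\langle0|\otimes M+|1\rangle\langle1|\otimes N$. Consequently,
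$$0\le\Phi(M,N)\le\Phi(\operatorname{tr}M,\operatorname{tr}N). \tag{III.6}$$

We need three estimates for $\Phi$. Related estimates for derivatives of the operator logarithm appear in work on mixing rates [20], [21].

**Lemma 4.** *For positive semidefinite $M,N,E$:*

1. $0\le\Phi(M+E,N)-\Phi(M,N)\le4(\log e)\sqrt{\operatorname{tr}E\,\operatorname{tr}N}$;
2. $\Phi(M,N+E)\le\Phi(M,N)+\Phi(\operatorname{tr}(M+N),\operatorname{tr}E)$;
3. $\Phi(2M,N)\le\Phi(M,N)+\operatorname{tr}N$.

*In particular, $\Phi$ is nondecreasing in each argument.*

*Proof.* By continuity we may assume $M>0$.

1) For $K=M+tE+uN$ and Hermitian $X,Y$, put
$$\langle X,Y\rangle_K=\int_0^\infty\operatorname{tr}\big[X(K+x)^{-1}Y(K+x)^{-1}\big]\,dx .$$
This is an inner product. It is nonnegative when $X,Y\ge0$, and $\langle X,K\rangle_K=\operatorname{tr}X$. Since $tE\le K$ and $uN\le K$,
$$t\langle E,E\rangle_K\le\operatorname{tr}E,\qquad u\langle N,N\rangle_K\le\operatorname{tr}N .$$
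By the Cauchy–Schwarz inequality,
$$0\le\langle E,N\rangle_K\le\sqrt{\frac{\operatorname{tr}E\,\operatorname{tr}N}{tu}} .$$
The integral formula for the derivative of the logarithm gives $\partial_t\partial_uS(K)=-(\log e)\langle E,N\rangle_K$. Hence
$$\Phi(M+E,N)-\Phi(M,N)=(\log e)\int_0^1\!\!\int_0^1\langle E,N\rangle_K\,dt\,du .$$
The claim follows because $(tu)^{-1/2}$ integrates to $4$.

2) Expanding the definition gives
$$\Phi(M,N+E)-\Phi(M,N)=\Phi(M+N,E)-\Phi(N,E).$$
Now apply both sides of (III.6).

3) Klein's inequality states that $\operatorname{tr}X(\ln Y-\ln X)\le\operatorname{tr}(Y-X)$ for $X,Y>0$. With $X=tM$ and $Y=tM+N$, it gives
$$\frac d{dt}\Phi(tM,N)=\operatorname{tr}M\big[\log(tM+N)-\log(tM)\big]\le\frac{(\log e)\operatorname{tr}N}{t}.$$
Integrate from $t=1$ to $t=2$. ∎

*Proof of Theorem III-C.1.* Put $r=s/\log(2/s)$, so that $r\le1$. Let $1-p$ and $1-q$ be the largest eigenvalues of $\rho_A$ and $\rho_B$, with eigenvectors $|0\rangle_A$ and $|0\rangle_B$.

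We have $1-p\ge2^{-S(A)}\ge1/2$, and hence $2p\le h(p)\le S(A)\le s$. It follows that
$$p\log(2/s)\le p\log(1/p)\le h(p)\le s .$$
The same holds for $q$. Thus $p,q\le r$.

*Step 1: replacing $B$ by a classical bit.* Let $D$ purify $\rho_{ABC}$. Then
$$I(A:B|C)=S(A|C)+S(A|D).$$
Measure $B$ with the projectors $|0\rangle\langle0|$ and $1-|0\rangle\langle0|$, and call the outcome $Q\in\{0,1\}$. The average state of $ACD$ is unchanged, so
$$I(A:B|C)=I(A:Q|C)+I(A:Q|D)+S(A|CQ)+S(A|DQ).$$
Given $Q=0$, the state of $ACD$ is pure, and $S(A|C)+S(A|D)$ vanishes. Given $Q=1$, the state of $A$ is still $\rho_A$, because $\rho_{AB}$ is a product. In that case the same sum is at most $2S(A)\le2$. Since $\Pr(Q=1)=q\le r$,
$$I(A:B|C)\le I(A:Q|C)+I(A:Q|D)+2r. \tag{III.7}$$

*Step 2: an operator comparison.* Fix $Z\in\{C,D\}$, and write
$$\rho_{QAZ}=|0\rangle\langle0|\otimes M+|1\rangle\langle1|\otimes N .$$
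For $K\ge0$ on $AZ$, put $K'=|0\rangle\langle0|_A\otimes\operatorname{tr}_AK$. Then
$$I(A:Q|Z)=S(Q|Z)-S(Q|AZ)=\Phi(M',N')-\Phi(M,N). \tag{III.8}$$

Let $\Pi=|0\rangle\langle0|_A\otimes1_Z$ and $\Pi^\perp=1-\Pi$. For any vector $v$, we have $K^{1/2}\Pi v=K^{1/2}v-K^{1/2}\Pi^\perp v$. Taking squared norms gives, for every $\varepsilon>0$,
$$\Pi K\Pi\le(1+\varepsilon)K+(1+\varepsilon^{-1})\,\Pi^\perp K\Pi^\perp .$$
Moreover, $K'=\Pi K\Pi+(\Pi^\perp K\Pi^\perp)'$. Therefore
$$K'\le(1+\varepsilon)K+R,\qquad R\ge0,\qquad\operatorname{tr}R=(2+\varepsilon^{-1})\operatorname{tr}(\Pi^\perp K). \tag{III.9}$$

Since $\rho_{QA}$ is a product, $\operatorname{tr}(\Pi^\perp M)=p(1-q)$ and $\operatorname{tr}(\Pi^\perp N)=pq$. Also $\operatorname{tr}N=q$. Apply (III.9) to $M$ with $\varepsilon=1$. Apply it to $N$ with $\varepsilon=\sqrt r$, and absorb $\varepsilon N$ into the remainder. We obtain $E_0,E_1\ge0$ such that
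$$M'\le2M+E_0,\qquad\operatorname{tr}E_0\le3r,$$
$$N'\le N+E_1,\qquad\operatorname{tr}E_1\le r\,(2\sqrt r+2r)\le4r^{3/2}.$$

*Step 3: the entropy estimate.* For $0<\theta\le1$ and $x\ge0$, we have $\ln(1+x)\le x^\theta/\theta$. Using $\theta=2/3$ and $\theta=1/3$ gives
$$\Phi(1,f)=\log(1+f)+f\log(1+1/f)\le\tfrac92(\log e)\,f^{2/3}.$$
Hence $\Phi(1,\operatorname{tr}E_1)\le17r$.

Now use Lemma 4, together with $\operatorname{tr}(M'+N)=1$ and $4\sqrt3\log e<10$:
$$
\begin{aligned}
\Phi(M',N')&\le\Phi(M',N+E_1)\\
&\le\Phi(M',N)+17r\\
&\le\Phi(2M+E_0,N)+17r\\
&\le\Phi(2M,N)+27r\\
&\le\Phi(M,N)+28r .
\end{aligned}
$$
By (III.8), $I(A:Q|Z)\le28r$ for both choices of $Z$. Substituting in (III.7) proves (III.5).

*Optimality of the order.* Let $A,B$ be independent classical bits, each equal to $1$ with probability $p$, and let $C=A\oplus B$. The event $C=1$ has probability $2p(1-p)$. On this event, $A$ is a uniform bit determined by $B$. So $I(A:B|C)\ge2p(1-p)$. For $s=h(p)$, we have $s/\log(2/s)\sim p$ as $p\to0$. ∎

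**Remark.** The systems $A,B,C$ may be disjoint groups of parties. So for any $N$, a vector of $\Sigma_N$ with $I(X:Y)=0<I(X:Y|Z)$ for some disjoint $X,Y,Z$ has no sufficiently small positive multiple in $\Sigma_N^*$. We have not optimized the constant $58$.

### D. Entropy vectors on the rays of $\Sigma_3$

We can now classify all rays.

**Theorem III-D.1.** *Let $\mathbf s\in\Sigma_3$ be nonzero, with coordinates $a,b_e$ and correlation graph $G$. Put*
$$T=\{t>0:\ t\mathbf s\in\Sigma_3^*\}.$$

1. *If $a\le0$ or $G$ is complete, then $T=(0,\infty)$.*
2. *If $a>0$ and $G$ is empty, a single edge, or two adjacent edges, then $aT$ equals $\{\log3,\log4,\log5,\dots\}$, possibly together with $\log2$.*
3. *In every other case, $T$ contains all sufficiently large $t$ and no sufficiently small $t$. Explicitly, $t\in T$ whenever $ta\ge\log3$ and $tb_e\ge1$ for all $e\in G$.*

*In particular, $\mathbf s$ has arbitrarily small entropic positive multiples if and only if $a\le0$ or all six mutual informations are positive.*

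*Proof.* Case 1 is Theorem II-C.1.

In case 2, $G$ has an isolated vertex, and some pair of the other three vertices is not an edge. After relabeling, $\mathbf s\in F$ and $\beta=0$. By Theorem III-B.1, $t\in T$ requires $ta=\log d$ for an integer $d\ge2$, and every $d\ge3$ is attained.

In case 3, we have $a>0$ and $G$ is not complete. Relabel so that $b_{AB}=0$. Then $I(A:B|C)=2a$ by (II.1). Let $\sigma>0$ be the larger of $S(A)$ and $S(B)$ for the vector $\mathbf s$. If $t\in T$ and $t\sigma\le1$, Theorem III-C.1 gives
$$2ta\le\frac{58\,t\sigma}{\log(2/(t\sigma))},$$
that is, $\log(2/(t\sigma))\le29\sigma/a$. This fails for all sufficiently small $t$.

Now suppose that $ta\ge\log3$ and $tb_e\ge1$ for all $e\in G$.

If $G$ has an isolated vertex, it is a triangle, since case 2 is excluded. Because $\log\lceil2^{ta}\rceil<ta+1$, the vector $t\mathbf s$ satisfies (III.4). It is entropic by Theorem III-B.1.

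If $G$ has no isolated vertex, it contains a subgraph $G'$ consisting of two disjoint edges or of the three edges at one vertex. Put $d=\lfloor2^{ta}\rfloor\ge3$ and $x=ta-\log d$. Then
$$0\le x<\log(4/3)<1/2 .$$
Take the tensor product of an $\mathrm{AME}(4,d)$ state with the state of Lemma 2 for $G'$ and $x$. Its $a$-coordinate is $ta$. Its $b$-coordinates are at most $1$ on $G'$ and zero elsewhere. Lemma 1 shows that $t\mathbf s$ is entropic. ∎

### E. Discussion

For three parties, there is exactly one obstruction to scaling down: two parties of the purified state are uncorrelated, but have positive mutual information given a third. At large scales the obstruction disappears, except on the faces in case 2 of Theorem III-D.1. There it becomes an integrality condition.

By Theorem III-B.2, $\Sigma_3^*$ meets a line in an infinite discrete set. It is therefore not definable in any o-minimal structure. By Wilkie's theorem [22], no finite Boolean combination of inequalities built from polynomials, exponentials and logarithms describes it. The same holds for $\Sigma_N^*$ with $N>3$, because $\Sigma_3^*$ is the linear section on which the additional parties have entropy zero.

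Two parts of the pointwise problem remain open. The first is the slab $0<a\le1$ of the face $F$. There we have the necessary conditions (III.3) and (III.4), and exact answers on the symmetric section and on the two-dimensional subfaces. By Lemma 3, the remaining task is to find all triples of share entropies of codes that encode a qubit into three shares and correct one erasure. The second is the exact threshold on faces whose correlation graph has no isolated vertex. On those faces, Theorem III-D.1 decides each ray at small and at large scales only.
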